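\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\Bo}{\mathring{\mathbf B}}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\G}{\mathscr G}
\newcommand{\so}{\mathscr O}
\newcommand{\su}{\mathscr U}
\newcommand{\sv}{\mathscr V}
\newcommand{\sh}{\mathscr H}
\newcommand{\rg}{\mathrm R\Gamma}
\newcommand{\rgh}{\widehat{\mathrm R\Gamma}}
\newcommand{\R}{\mathrm R}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\proet}{\mathrm{pro\acute et}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
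\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\holim}{holim}

\begin{document}
\title{Kummer theory and the cohomology of the affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colmez--Nizio{\l} and Le Bras that expresses
the $p$-adic pro-\'etale cohomology of the affine space in terms of differential forms.
It applies Kummer theory to one variable at a time and uses no period rings.
\end{abstract}
\maketitle

\section*{Introduction}
Fix a field $K$ of characteristic $0$, complete for a discrete valuation, whose residue
field is perfect of characteristic $p>0$. Write $C$ for its completed algebraic closure,
with $|p|=1/p$, and $\G_K$ for its absolute Galois group. Let $\A^n$ be the
$n$-dimensional rigid analytic affine space over $C$, with its natural action of $\G_K$.

In \S\,\ref{s1} we use the $p$-adic exponential to define a map $\Exp$ from
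$(r-1)$-forms to cohomology classes of degree $r$. The aim of this note is to prove the
main theorem of Colmez and Nizio{\l} \cite[Th.\,1]{CN} in the following form.

\begin{theo}\label{main}
Let $n,r\geq 1$. The maps
$$H^r_{\proet}(\A^n,\Q_p(r))\xleftarrow{\ \Exp\ }\Omega^{r-1}(\A^n)/\Ker d
\xrightarrow{\ d\ }\Omega^r(\A^n)^{d=0}$$
are well defined, and are $\G_K$-equivariant isomorphisms of Fr\'echet spaces.
\end{theo}

The idea is as follows. A closed disc $D$ has no \'etale cohomology in degree $\geq 2$,
so Kummer theory describes the whole direct image of $\mu_p$ along a projection
$X\times D\to X$. What $X\times D$ adds to the cohomology of $X$ is thus the cohomology
of $X$, in one degree less, with coefficients in the units $1+a_1T+a_2T^2+\cdots$.
If one is allowed to shrink $D$, the logarithm turns these units into functions.
This leaves the cohomology of the completed structure sheaf of $X$, which is given by
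differential forms.

\begin{rema}
(i) The proof in \cite{CN} goes through the comparison between \'etale and syntomic
cohomology \cite{Ts,CN1}. Le Bras \cite[\S\,3]{LB} computed the same groups with period
sheaves and the fundamental exact sequence. These methods are developed further in
\cite{CDN} and \cite{Bo}. Recently Chen, Liu, Wang, Yu and Zhu \cite[\S\,11]{CLWYZ}
derived the computation, over a perfectoid base, from their Riemann--Hilbert
correspondence over Robba rings. All these tools apply to many spaces that are out of
reach of the present argument.

(ii) From $p$-adic Hodge theory we take only Scholze's formula
$\R^i\nu_*\widehat\so(i)=\Omega^i$, a basic consequence of almost purity.
No period ring, Frobenius or comparison theorem for $\Q_p$-cohomology appears.
The other results that we quote concern \'etale cohomology with finite coefficients;
they are listed in \S\,\ref{s2}.

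(iii) That Kummer theory suffices for $r=1$ is pointed out in \cite{CN} and \cite{LB}.
We also borrow from \cite{CN} the comparison of balls of different radii and the use of
the open mapping theorem in \S\,\ref{top}. Relating the cohomology of $\Gm$ to Scholze's
formula by $\exp$ and $\log$ is an idea of Heuer \cite{He}. It is pursued by
Ertl--Gilles--Nizio{\l} \cite{EGN}, who link it with the Bloch--Kato exponential, and by
Gilles--Junger \cite{GJ}. These two papers also study $X\times D\to X$ fibre by fibre,
for the quotient of $\Gm$ by the principal units. They take the $\Q_p$-cohomology as
known and deduce results on $\Gm$; here we go in the other direction.
\end{rema}

The proof treats the open unit ball $\Bo^n\subset\A^n$ at the same time, and so gives
\cite[Th.\,3]{CN} as well:

\begin{theo}\label{ball}
Theorem \ref{main} remains true with $\Bo^n$ in place of $\A^n$.
\end{theo}

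\section{Kummer variations}\label{s1}
We regard rigid spaces as adic spaces. For $\rho\in|C^*|$, let $D_\rho$ be the closed
disc $|T|\leq\rho$ over $C$. A \emph{polydisc} is a finite product of such discs
(possibly a point).

\smallskip
\noindent{\it Completed cohomology}. ---
For a polydisc $Y$ and an abelian sheaf $F$ on $Y_{\et}$, let
$$\rgh(Y,F)=\holim_m\big(\rg_{\et}(Y,F)\otimes^L\Z/p^m\big)$$
be the derived $p$-completion of $\rg_{\et}(Y,F)$. Let $\widehat H^i(Y,F)$ be its
cohomology groups, and set
$$\sh^i(Y,F)=\widehat H^i(Y,F)\otimes_{\Z_p}\Q_p(i).$$
We give $\sh^i(Y,F)$ the topology, possibly non-separated, in which the images of the
$p^m\widehat H^i(Y,F)(i)$ are a basis of neighbourhoods of $0$. A morphism $g:Y'\to Y$
and a map $F\to g_*F'$ induce a linear map $\sh^i(Y,F)\to\sh^i(Y',F')$, which is
automatically continuous.

The Kummer sequence says that $\Gm\otimes^L\Z/p^m=\mu_{p^m}[1]$. Since $Y$ is affinoid,
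we get
\begin{equation}\label{kummer}
\sh^{r-1}(Y,\Gm)=H^r_{\et}(Y,\Z_p(r))[\tfrac1p]=H^r_{\proet}(Y,\Q_p(r)).
\end{equation}

\smallskip
\noindent{\it Differential forms}. ---
Let $\nu:Y_{\proet}\to Y_{\et}$ be the projection. By \cite[Prop.\,3.23, Lemma 3.24]{S2},
there are $\so$-linear isomorphisms $\Omega^i\simeq\R^i\nu_*\widehat\so(i)$ that send
$df/f$ to the Kummer class of $f$ and exterior products to cup products. These properties
determine them, so they commute with pullbacks and with $\G_K$. On the other hand,
$\widehat H^i(Y,\so^+)[\frac1p]=H^i_{\proet}(Y,\widehat\so)$.\footnote{The sheaf
$\so^+/p^m$ has the same \'etale and pro-\'etale cohomology, and
$\widehat\so^+\to\holim_m\so^+/p^m$ is an almost quasi-isomorphism on $Y_{\proet}$
\cite[Cor.\,3.17, Lemmas 3.18 and 4.10]{S1}.}
As coherent sheaves on $Y$ are acyclic, we obtain $\so^+(Y)$-linear isomorphisms
\begin{equation}\label{HT}
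\sh^i(Y,\so^+)\simeq\Omega^i(Y),
\end{equation}
functorial in $Y$ and $\G_K$-equivariant.

\begin{lemm}\label{lattice}
The torsion of $\widehat H^i(Y,\so^+)$ is killed by a power of $p$, and \eqref{HT} is a
homeomorphism onto the Banach space $\Omega^i(Y)$.
\end{lemm}
\begin{proof}
Let $M=\widehat H^i(Y,\so^+)(i)$. Since $\Omega^i(Y)$ is finite free over $\so(Y)$,
there is a finite free $\so^+(Y)$-submodule $P\subset M$ with $M/P$ torsion.
It suffices to see that a power of $p$ kills $M/P$. This holds for any derived
$p$-complete torsion module (cf.~\cite{Bh}). Indeed, completing a free presentation shows
that such a module is the cokernel of a map $F_1\to F_0$ of $p$-complete torsion-free
modules. The map of Banach spaces $F_1[\frac1p]\to F_0[\frac1p]$ is surjective, hence open.
\end{proof}

\smallskip
\noindent{\it The exponential}. ---
Let $e:\so^+\to\Gm$ be the homomorphism $f\mapsto\exp(p^2f)$.

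\begin{defi}
For a polydisc $Y$ and $r\geq1$, let $\Exp$ be the map
$$\Omega^{r-1}(Y)\simeq\sh^{r-1}(Y,\so^+)\xrightarrow{\ p^{-2}e\ }
\sh^{r-1}(Y,\Gm)=H^r_{\proet}(Y,\Q_p(r)).$$
It is continuous, functorial in $Y$ and $\G_K$-equivariant.
\end{defi}

\smallskip
\noindent{\it Relative discs}. ---
Let $X$ be a polydisc and let $\pi:X\times D_\rho\to X$ be the projection. Restriction to
$T=0$ gives decompositions of sheaves on $X_{\et}$
$$\pi_*\Gm=\Gm\oplus\su_\rho,\qquad \pi_*\so^+=\so^+\oplus\sv_\rho,$$
where $\su_\rho$ consists of the units equal to $1$ on $T=0$, and $\sv_\rho$ of the
functions bounded by $1$ that vanish on $T=0$. The map $e$ sends $\sv_\rho$ to $\su_\rho$.

\section{Computation of $\R\pi_*\mu_p$}\label{s2}
In this section we rescale $T$ so that $\rho=1$. Let $\bar x:\Spa(L,L^+)\to X$ be a
geometric point, $L$ being the completed algebraic closure of the residue field of a point
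of $X$. The fibre of $\pi$ is $D_{\bar x}=\Spa(L\langle T\rangle,L^+\langle T\rangle)$.
We use three standard facts.

(a) The stalk of $\R^j\pi_*\mu_p$ at $\bar x$ is $H^j_{\et}(D_{\bar x},\mu_p)$
\cite[Prop.\,2.5.13 and 2.6.1]{Hu}.

(b) This group is equal to $H^j_{\et}(\Spec L\langle T\rangle,\mu_p)$
\cite[Cor.\,3.2.2]{Hu}.

(c) (Fujiwara--Gabber; see \cite[Th.\,6.11]{BM}.) If a ring $A$ is $p$-torsion-free and
henselian along $p$, with $p$-adic completion $\widehat A$, then $\Spec A[\frac1p]$ and
$\Spec\widehat A[\frac1p]$ have the same \'etale cohomology with coefficients in $\mu_p$.

\begin{lemm}\label{units}
For all $i$, the natural map
$$\sh^i(X,\Gm)\oplus\sh^i(X,\su_\rho)\to\sh^i(X\times D_\rho,\Gm)$$
is a topological isomorphism.
\end{lemm}
\begin{proof}
It is enough to show that $\pi_*\Gm\to\R\pi_*\Gm$ becomes a quasi-isomorphism after
applying $\otimes^L\Z/p$. The same then holds modulo each $p^m$, so the map is already
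bijective on the groups $\widehat H^i$. Since $\R\pi_*\Gm\otimes^L\Z/p=\R\pi_*\mu_p[1]$,
we must check that $\R^j\pi_*\mu_p=0$ for $j\geq2$, and that the Kummer injection
$(\pi_*\Gm)/p\to\R^1\pi_*\mu_p$ is onto. We do so at $\bar x$, using (a) and (b).

Let $A$ be the henselization of $\so_L[T]$ along $p$. Then
$\widehat A[\frac1p]=L\langle T\rangle$, and $\Spec A[\frac1p]$ is a cofiltered limit of
affine curves over the algebraically closed field $L$. Such curves have no cohomology in
degree $\geq2$, so (c) gives the vanishing. (This argument is well known; see \cite{GZ}
for a generalization.)

As $L\langle T\rangle$ is a principal ideal domain, the stalk of $\R^1\pi_*\mu_p$ is the
group of units of $L\langle T\rangle$ modulo $p$-th powers. Constants are $p$-th powers, so
each class contains a unit $u=1+\sum_{j\geq1}a_jT^j$, and the $a_j$ are topologically
nilpotent. The elements of $1+p^3\so_L\langle T\rangle$ are $p$-th powers too. We may
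therefore assume that almost all $a_j$ are zero, and that the others are values of
functions $\tilde a_j$ on an \'etale neighbourhood $S$ of $\bar x$, because such values are
dense in $L$. For large $N$ we have $|\tilde a_j^N|\leq|p|$ at $\bar x$, hence on all of
$S$ after shrinking it. Then $1+\sum\tilde a_jT^j$ is a unit on $S\times D_1$ that lifts $u$.
\end{proof}

\section{Computation of $\sh^i(X,\su_\rho)$}\label{s3}
We need these groups only as a projective system in $\rho$. The first lemma allows us to
replace $\su_\rho$ by $\sv_\rho$, and the second computes the cohomology of $\sv_\rho$.

\begin{lemm}\label{log}
Let $\rho<\sigma$. For large $N$, the formula $\ell(u)=p^N\log u$ defines a homomorphism
$\ell:\su_\sigma\to\sv_\rho$. Each of the composites
$\ell\circ e:\sv_\sigma\to\sv_\rho$ and $e\circ\ell:\su_\sigma\to\su_\rho$ is $p^{N+2}$
times the restriction map.
\end{lemm}
\begin{proof}
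Let $S$ be affinoid and \'etale over $X$, and let
$u=1+\sum_{j\geq1}a_jT^j\in\su_\sigma(S)$. For $s\in S(C)$, the function $u(s,\cdot)$ has
no zero on $D_\sigma$, so $|a_j(s)|\sigma^j<1$. Hence $|u-1|\leq\rho/\sigma$ on
$S\times D_\rho$. The series $\log u$ converges there, and its sup norm is at most
$\sup_{k\geq1}k(\rho/\sigma)^k$. Take any $N\geq 0$ such that $p^N$ exceeds this bound,
which depends neither on $S$ nor on $u$. The identities $\ell(e(f))=p^{N+2}f$ and
$e(\ell(u))=u^{p^{N+2}}$ can be checked in $\so(S)[[T]]$, where they are formal.
\end{proof}

\begin{lemm}\label{functions}
The natural map $\sh^i(X,\sv_\rho)\to\sh^i(X\times D_\rho,\so^+)\simeq\Omega^i(X\times D_\rho)$
is a topological isomorphism onto the subspace of convergent sums
$\sum_{j\geq1}T^j\omega_j$ with $\omega_j\in\Omega^i(X)$.
\end{lemm}
\begin{proof}
We may assume $\rho=1$. For $S$ affinoid and \'etale over $X$, we have
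$\sv_1(S)=T\so^+(S)\langle T\rangle$. So $\bigoplus_{j\geq1}T^j\so^+\to\sv_1$ is a map of
torsion-free sheaves which is an isomorphism modulo $p$. \'Etale cohomology of the affinoid
$X$ commutes with direct sums. Therefore $\rgh(X,\sv_1)$ is the derived $p$-completion of
$\bigoplus_{j\geq1}T^j\,\rgh(X,\so^+)$.

By Lemma \ref{lattice}, each cohomology group of this direct sum has bounded torsion.
Hence $\widehat H^i(X,\sv_1)$ is the ordinary $p$-adic completion of
$\bigoplus_{j\geq1}T^j\widehat H^i(X,\so^+)$. By the same lemma, $\sh^i(X,\sv_1)$ is then
the Banach space of sequences $(\omega_j)_{j\geq1}$ tending to $0$ in $\Omega^i(X)$.
The map of the statement sends $(\omega_j)$ to $\sum T^j\omega_j$. For finite sequences
this is the functoriality and linearity of \eqref{HT}, and the general case follows by
continuity.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{ball}}
Let $\Delta$ be $\A^1$ or $\Bo^1$, and write it as the union of a strictly increasing
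sequence of discs $D_\rho$. Limits over $\rho$ are taken along this sequence.
We allow $n=0$.

\subsection{The algebraic statement}
For $Y=D_\rho^n$ or $\Delta^n$, let $W^i(Y)\subset\Omega^i(Y)$ be the space of forms
$$\sum_{m=1}^n\sum_{j\geq1}T_m^j\,\omega_{m,j},\qquad
\text{$\omega_{m,j}$ an $i$-form in the variables $T_1,\dots,T_{m-1}$ alone.}$$
It is the closed span of a set of monomial forms that does not depend on the radius.
Thus $W^i(\Delta^n)=\varprojlim_\rho W^i(D_\rho^n)$. The transition maps between these
Banach spaces have dense image, so $\R^1\varprojlim_\rho W^i(D_\rho^n)=0$.

\begin{prop}\label{key}
Let $r\geq1$ and $\rho<\sigma$. There is a continuous linear map
$$\Log:H^r_{\proet}(D_\sigma^n,\Q_p(r))\to W^{r-1}(D_\rho^n)$$
such that $\Exp\circ\Log$ and $\Log\circ\Exp|_{W^{r-1}(D^n_\sigma)}$ are the restriction
maps from $D_\sigma^n$ to $D_\rho^n$.
\end{prop}
\begin{proof}
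Apply Lemmas \ref{functions} and \ref{units} to the projections
$D_\rho^m\to D_\rho^{m-1}$ for $1\leq m\leq n$. By \eqref{kummer}, and since a point has no
cohomology in degree $r$, we get topological isomorphisms
$$W^{r-1}(D_\rho^n)\simeq\bigoplus_{m=1}^n\sh^{r-1}(D_\rho^{m-1},\sv_\rho),\qquad
H^r_{\proet}(D_\rho^n,\Q_p(r))\simeq\bigoplus_{m=1}^n\sh^{r-1}(D_\rho^{m-1},\su_\rho),$$
and likewise for $\sigma$. From right to left, they are induced by inclusions of sheaves
and by pullbacks. So they commute with restriction, and they identify $\Exp$ with $p^{-2}e$
on each summand. Define $\Log$ on the $m$-th summand as $p^{-N}\ell$ followed by
restriction from $D_\sigma^{m-1}$ to $D_\rho^{m-1}$. Lemma \ref{log} gives both identities.
\end{proof}

In other words, $\Exp$ is an isomorphism of pro-objects between
$\{W^{r-1}(D_\rho^n)\}_\rho$ and $\{H^r_{\proet}(D_\rho^n,\Q_p(r))\}_\rho$.
Now consider the exact sequence
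$$0\to\R^1\varprojlim_\rho H^{r-1}_{\proet}(D_\rho^n,\Q_p(r))\to
H^r_{\proet}(\Delta^n,\Q_p(r))\to\varprojlim_\rho H^r_{\proet}(D_\rho^n,\Q_p(r))\to0.$$
Its first term is zero. For $r=1$ the system is constant, and for $r\geq2$ it is, up to a
twist, pro-isomorphic to $\{W^{r-2}(D^n_\rho)\}_\rho$. We obtain bijections
\begin{equation}\label{limit}
H^r_{\proet}(\Delta^n,\Q_p(r))\xrightarrow{\ \sim\ }
\varprojlim_\rho H^r_{\proet}(D_\rho^n,\Q_p(r))\xleftarrow{\ \sim\ }W^{r-1}(\Delta^n),
\end{equation}
the second of which is a homeomorphism.

By the first bijection, passing to the limit defines a $\G_K$-equivariant map
$$\Exp:\Omega^{r-1}(\Delta^n)\to H^r_{\proet}(\Delta^n,\Q_p(r)).$$
By the second, its restriction to $W^{r-1}(\Delta^n)$ is bijective. It commutes with
pullback by any morphism $\Delta^n\to\A^s$, since such a morphism sends each $D_\rho^n$
into a polydisc. To find its kernel we use the following form of the Poincar\'e lemma.

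\begin{lemm}\label{poincare}
Let $B^0=C$, and let $B^i=d\Omega^{i-1}(\Delta^n)$ for $i\geq1$. Then
$\Omega^i(\Delta^n)=W^i(\Delta^n)\oplus B^i$ and $\Omega^i(\Delta^n)^{d=0}=B^i$.
\end{lemm}
\begin{proof}
It suffices to show that $\Omega^i=W^i+B^i$ and that $d$ is injective on $W^i$.
We use induction on $n$, the case $n=0$ being trivial. Put $T=T_n$ and write an $i$-form as
$$\omega=\sum_{j\geq0}T^j\omega_j+\sum_{j\geq0}T^jdT\wedge\eta_j,$$
where $\omega_j,\eta_j$ are forms on $\Delta^{n-1}$. The series
$\eta=\sum_j\frac{T^{j+1}}{j+1}\eta_j$ converges on $\Delta^n$, since
$|\frac1{j+1}|\leq j+1$ and $\Delta$ has no largest radius. Subtracting $d\eta$, we may
assume that all $\eta_j$ vanish. Then $\omega-\omega_0\in W^i$, and $\omega_0\in W^i+B^i$
by induction.

If $\omega\in W^i$, then all $\eta_j$ vanish and $\omega_0\in W^i(\Delta^{n-1})$.
The part of $d\omega$ that involves $dT$ is $\sum_{j\geq1}jT^{j-1}dT\wedge\omega_j$.
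So $d\omega=0$ forces $\omega=\omega_0$, and then $\omega=0$ by induction.
\end{proof}

The group $B^{r-1}$ is generated by pullbacks of $(r-1)$-forms on $\A^{r-1}$. This is
clear for $r=1$. For $r\geq2$, the form $df\wedge dT_{j_1}\wedge\cdots\wedge dT_{j_{r-2}}$
is the pullback of $dT_1\wedge\cdots\wedge dT_{r-1}$ by $(f,T_{j_1},\dots,T_{j_{r-2}})$.
But $W^{r-1}(\A^{r-1})=0$ by definition, so $H^r_{\proet}(\A^{r-1},\Q_p(r))=0$ by
\eqref{limit}. Hence $\Exp$ kills $B^{r-1}$.

Together with Lemma \ref{poincare} in degrees $r-1$ and $r$, this shows that the
$\G_K$-equivariant maps
\begin{equation}\label{final}
H^r_{\proet}(\Delta^n,\Q_p(r))\xleftarrow{\ \Exp\ }\Omega^{r-1}(\Delta^n)/\Ker d
\xrightarrow{\ d\ }\Omega^r(\Delta^n)^{d=0}
\end{equation}
are well defined and bijective.

\subsection{Comparison of the topologies}\label{top}
The maps
$$W^{r-1}(\Delta^n)\to\Omega^{r-1}(\Delta^n)/\Ker d\to\Omega^r(\Delta^n)^{d=0}$$
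are continuous bijections between Fr\'echet spaces, hence homeomorphisms. So we only have
to check that the first map in \eqref{limit} is a homeomorphism.

As in \cite[\S\,4.2]{CN}, the topology of $H^r_{\proet}(\Delta^n,\Q_p(r))$ comes from a
complex of Fr\'echet spaces. One represents each $\rg_{\et}(D_\rho^n,\Z_p(r))$ by a complex
of $p$-complete torsion-free modules, inverts $p$, and takes the homotopy limit over $\rho$.
For each $D_\rho^n$ this gives the topology of \S\,\ref{s1}, so the first map in
\eqref{limit} is continuous. Its source is a quotient of the Fr\'echet space $Z^r$ of
cocycles. Its target is Fr\'echet, being homeomorphic to $W^{r-1}(\Delta^n)$. By the open
mapping theorem, the surjection from $Z^r$ onto the target is open, and hence so is our map.

Thus the maps \eqref{final} are isomorphisms of Fr\'echet spaces. Taking $\Delta=\A^1$
gives Theorem \ref{main}, and taking $\Delta=\Bo^1$ gives Theorem \ref{ball}. \qed

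\end{document}
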